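\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}_\psi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sparse approximation of edges over general dilation groups: exact rates and optimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how sparsely the wavelet transform over an arbitrary admissible dilation group $H<{\rm GL}(d,\R)$ represents cartoons, that is, piecewise $C^2$ functions with a jump along a $C^2$ hypersurface. For the indicator of any bounded $C^2$ domain, in almost every orientation, the exponent of $n$-term approximation depends only on $H$. It is given by the eigenvalues of one element of the Lie algebra and by one integral over the unit sphere. The benchmark exponent $2/(d-1)$ for the squared error is attained if and only if $H$ is a parabolic shearlet group, up to conjugacy and cocompact extension.

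We then show that no dilation group attains the benchmark for all cartoons. In the worst case, parabolic shearlet groups do no better than isotropic wavelets. The best worst-case exponent among all admissible groups is $1$ for $d=2$, $3/5$ for $d=3$ and $1/3$ for $d=5$. In the last two cases it is attained by explicit groups that are neither similitude nor shearlet groups.
\end{abstract}

\section{Introduction}

A wavelet system in several variables can be generated from one function by translations and by dilations from a matrix group. The groups for which this yields an irreducible square-integrable representation have been characterized \cite{BeTa,Fu10}, and they are plentiful already in dimension three \cite{CuFuOu}. F\"uhr \cite{Fu} showed that the coorbit theory of \cite{FeGr} applies to all of them. He asked which properties of a function and of the group determine the decay of the wavelet coefficients, and gave sufficient conditions in terms of smoothness and vanishing moments. The resulting coorbit spaces were later identified as decomposition spaces \cite{FuVo}, and compared with Sobolev spaces and with each other \cite{FuKo1,FuKo2}.

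The functions that motivated anisotropic wavelet systems have neither global smoothness nor vanishing moments. Throughout the paper $d\ge2$, and a {\bf cartoon} is a function
\[
f=f_0+f_1\one_D~,\qquad f_0,f_1\in C_c^2(\R^d)~,
\]
where $D$ is a bounded open set with $C^2$ boundary. The benchmark for the squared error of $n$-term approximation of cartoons is $n^{-2/(d-1)}$ \cite{Do,KuLeLi}. Up to logarithms, it is attained by curvelets in the plane \cite{CaDo} and by cone-adapted shearlets for $d=2,3$ \cite{GuLa1,GuLa2,KuLi,KuLeLi}; see also \cite{VoPe}. Other scaling laws were studied in \cite{GKKS,Sc}. The earlier result closest to ours is due to Sch\"afer \cite{Sc}: for the indicator of a disc, thresholding planar $\alpha$-curvelet coefficients cannot beat $n^{-1/\max(\alpha,1-\alpha)}$. None of these systems is generated by an admissible dilation group. Cone-adapted shearlets, in particular, give up the group structure in order to avoid the {\em directional bias} of the shearlet group.

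This paper addresses the two questions that the group-theoretic approach raises at this point. At what rate does a given dilation group approximate cartoons? And which group is best?

We recall the setting from \cite{Fu}. Let $H<{\rm GL}(d,\R)$ be closed. The group $G=\R^d\rtimes H$ has left Haar measure $|\det h|^{-1}dx\,dh$, and acts on ${\rm L}^2(\R^d)$ by
\[
[\pi(x,h)f](y)=|\det h|^{-1/2}f(h^{-1}(y-x))~.
\]
The {\bf wavelet transform} is $\W f(x,h)=\langle f,\pi(x,h)\psi\rangle$. We always assume that $H$ is {\bf admissible}. Equivalently, $\Gamma=H^T$ has an open orbit $\Orb=\Gamma\xi_0$ of full measure, and the stabilizer $\Gamma_0$ of $\xi_0$ is compact. The wavelet $\psi\neq0$ satisfies $\widehat\psi\in C_c^\infty(\Orb)$. We measure decay by the {\bf sparsity index}
\[
\kappa(f)=\inf\left\{\kappa>0:\W f\in{\rm L}^{2\kappa/(\kappa+1)}(G)\right\}\in[0,\infty]~.
\]
It corresponds to a squared $n$-term error of order $n^{-1/\kappa(f)}$, up to arbitrarily small changes of the exponent (Remark \ref{rem:nterm}). Logarithmic factors are not studied here.

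The paper proceeds as follows. Section \ref{sect:index} attaches two invariants to $H$. The Lie algebra of $\Gamma$ contains a matrix $X$ with $X\xi_0=\xi_0$, and we let $\lambda_1=1,\lambda_2,\dots,\lambda_d$ be the real parts of its eigenvalues. A second invariant $\kappa_1(H)$ measures the distortion of the wavelets near $\Orb^c$. Section \ref{sect:curv} compares wavelets over $H$ with curvelets. In Section \ref{sect:generic} we prove that for every nonempty $D$ as above and almost every rotation $\rho$,
\[
\kappa(\one_{\rho D})=\max\Big(\sum_{i=2}^d\max(\lambda_i,1-\lambda_i)~,~\kappa_1(H)\Big)
\]
(Theorem \ref{thm:generic}). Nothing beyond admissibility is assumed; in particular, the orbit need not be temperately embedded in the sense of \cite{Fu}. The right-hand side is at least $(d-1)/2$, with equality precisely for the parabolic shearlet groups, up to conjugacy and cocompact extension (Theorem \ref{thm:unique}). Thus these groups are optimal in general position, in spite of their directional bias, and no other group is.

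Sections \ref{sect:worst} and \ref{sect:ex} concern the {\bf worst-case index}
\[
\kappa^*(H)=\sup\{\kappa(f):f\mbox{ a cartoon}\}~,
\]
for which the answer is quite different. Every admissible group has $\kappa^*(H)>(d-1)/2$ (Theorem \ref{thm:worst}). For $d=2,3,5$ we prove
\[
\min_H\kappa^*(H)=\frac{2d-1}{3}
\]
(Theorem \ref{thm:minimax}). In the plane, therefore, no dilation group improves on the rate $n^{-1}$ of isotropic wavelets, and the parabolic shearlet group only reaches $n^{-4/5}$. For $d=3$, neither isotropic wavelets nor parabolic shearlet groups do better than $n^{-1/2}$, whereas the group (\ref{eqn:group3}) reaches the best possible rate $n^{-3/5}$. In the remaining dimensions we obtain upper and lower bounds for the worst case that do not coincide.

\section{Sparsity indices associated to admissible dilation groups}\label{sect:index}

The parameters $\kappa\in(0,\infty)$, $p\in(0,2)$ and $\theta\in(0,1)$ are always related by
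\[
p=\frac{2\kappa}{\kappa+1}~,\qquad\theta=1-\frac p2=\frac1{\kappa+1}~.
\]
We write $a\preceq b$ for $a\le Cb$, and $a\asymp b$ if also $b\preceq a$. The constant may depend on $H,\psi$, the fixed cartoon and the exponents, but not on scales, directions, positions or group elements. Estimates containing $\eps$ or $K$ hold for all $\eps>0$ and all $K>0$. The closed unit ball is denoted by $B$, and $Q={\rm supp}(\widehat\psi)$.

We identify $H$ with $\Gamma$ via $g=h^{-T}$, and normalize $\psi$ by $\int_\Gamma|\widehat\psi(g^{-1}\xi_0)|^2dg=1$. Then $\W$ is an isometry. We have
\begin{equation}\label{eqn:slice}
F_g(y):=\W f(hy,h)=|\det g|^{1/2}\big(\widehat f(g\,\cdot)\,\overline{\widehat\psi}\big)^\vee(y)~.
\end{equation}
With $I_p(f,g)=\|F_g\|_p^p$, this gives
\[
\|\W f\|_p^p=\int_\Gamma I_p(f,g)\,dg~,\qquad I_2(f,g)=\int|\widehat f(\xi)|^2|\widehat\psi(g^{-1}\xi)|^2d\xi~.
\]

For $\xi\in\Orb$ choose, measurably, $g_\xi\in\Gamma$ with $g_\xi\xi_0=\xi$. It is unique up to a right factor from $\Gamma_0$, which only affects constants. If $Q'\subset\Orb$ is compact, so is $C(Q')=\{k\in\Gamma:\xi_0\in kQ'\}$, and $\xi\in gQ'$ holds iff $g\in g_\xi C(Q')$. Suppose that $\Phi>0$ satisfies $\Phi(gk)\asymp\Phi(g)$ for $k$ in compact sets. For $u\ge0$ and $s>0$, Fubini's theorem then yields
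\begin{equation}\label{eqn:fubini}
\int_\Gamma\Phi(g)\int_{gQ'}u\,d\xi\,dg~\preceq~\int u(\xi)\Phi(g_\xi)\,d\xi~\asymp~\int_\Gamma\Phi(g)\int u(\xi)|\widehat\psi(g^{-1}\xi)|^sd\xi\,dg~.
\end{equation}

\begin{lemma}\label{lem:window}
The index $\kappa(f)$ does not depend on $\psi$.
\end{lemma}
\begin{proof}
Any other wavelet is a finite sum $\widehat{\psi'}=\sum_jm_j\,\widehat\psi(k_j^{-1}\cdot)$ with $m_j\in C_c^\infty$ and $k_j\in\Gamma$. Smooth multipliers act boundedly on ${\rm L}^p$-functions with spectrum in a fixed compact set, for all $p>0$ \cite[1.5]{Tr}. By (\ref{eqn:slice}), the quantity $I_p'$ formed with $\psi'$ satisfies $I_p'(f,g)\preceq\sum_jI_p(f,gk_j)$. Now integrate over $g$.
\end{proof}

\begin{remark}\label{rem:nterm}\rm
Let $e_n$ be the energy of $\W f$ that remains after its largest values, on a set of measure $n$, have been removed. By decreasing rearrangement, $1/\kappa(f)$ is the supremum of all $r$ with $e_n=O(n^{-r})$.

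Lower bounds for $\kappa(f)$ also apply to schemes other than thresholding. Suppose that $\|f-f_n\|_2^2=O(n^{-r})$, where $f_n$ is a combination of $n$ arbitrary wavelets $\pi(x,h)\psi$ with coefficients $O(n^C)$. Since $\W\psi\in{\rm L}^q(G)$ for all $q>0$, we have $\|\W f_n\|_q\preceq n^{C+1/q}$ for $q\le1$. Outside a set of measure $n^{1+\eps}$, the ${\rm L}^2$-norm of $\W f_n$ is thus $\preceq n^{C+1/q-(1+\eps)(1/q-1/2)}$. Taking $q$ small gives $e_{n^{1+\eps}}=O(n^{-r})$, and hence $r\le1/\kappa(f)$.
\end{remark}

For an invertible matrix $g$ with singular values $s_i$, define the {\bf distortion}
\begin{equation}\label{eqn:J}
J(g)=\prod_{i=1}^d\max(s_i,s_i^{-1})=\frac{\|\wedge g\|^2}{|\det g|}\asymp\frac{\det(I+gg^T)}{|\det g|}~.
\end{equation}
Here $\wedge g$ is the induced operator on the full exterior algebra. Its norm is comparable to the largest modulus of a minor of $g$, including the empty minor $1$. It follows that $J$ is submultiplicative, and clearly $J(g^{-1})=J(g)\ge1$.

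Let $\mathfrak g$ be the Lie algebra of $\Gamma$. Since $\Orb$ is open, there is $X\in\mathfrak g$ with $X\xi_0=\xi_0$. With $t^X=\exp(X\log t)$ we have $t^X\xi_0=t\xi_0$. Hence $\Orb$ is a cone, and
\begin{equation}\label{eqn:ray}
g_{t\xi}\in g_\xi\,t^X\,\Gamma_0\qquad(t>0)~.
\end{equation}

\begin{definition}
The real parts $\lambda_1=1,\lambda_2,\dots,\lambda_d$ of the eigenvalues of $X$, counted with multiplicity, are the {\bf principal exponents} of $H$. We let $\sigma=\sum_{i=2}^d|\lambda_i-\frac12|$ and
\begin{align*}
\kappa_0(H)&=\sum_{i=2}^d\max(\lambda_i,1-\lambda_i)=\frac{d-1}2+\sigma~,\\
\kappa_1(H)&=\inf\Big\{\kappa>0:\int_{S^{d-1}}J(g_\omega)^{1/(\kappa+1)}d\omega<\infty\Big\}\in[0,\infty]~.
\end{align*}
Finally, $\kappa(H)=\max(\kappa_0(H),\kappa_1(H))$.
\end{definition}

The singular values of $t^X$ are $t^{\lambda_i+o(1)}$, as $t\to\infty$ and as $t\to0$. By (\ref{eqn:ray}), the $\lambda_i$ therefore do not depend on the choice of $X$. The quantities just defined are also unaffected by a change of $\xi_0$ or by conjugation of $H$. For $\kappa_1$, this follows because (\ref{eqn:ray}) allows us to replace the sphere by any annulus. When $\Gamma_0$ is finite, $X$ corresponds to the principal element of the Frobenius Lie algebra of $G$ \cite{GeGi}, which explains the name.

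Averaging over $\Gamma_0$, we may assume that $X$ commutes with $\Gamma_0$. Let $V_s\subset\R^d$ and $\mathfrak g_s\subset\mathfrak g$ be the sums of the generalized eigenspaces of $X$ and ${\rm ad}X$ for the eigenvalues with real part $s$.

\begin{lemma}\label{lem:grading}
We have $\mathfrak g_sV_t\subset V_{s+t}$. For $s\ne0$, the map $Z\mapsto Z\xi_0$ is a bijection $\mathfrak g_s\to V_{1+s}$.
\end{lemma}
\begin{proof}
The inclusion is the Leibniz rule. The map $Z\mapsto Z\xi_0$ sends $\mathfrak g$ onto $\R^d$ and intertwines ${\rm ad}X$ with $X-I$. Its kernel is the Lie algebra of $\Gamma_0$, which lies in $\mathfrak g_0$.
\end{proof}

\section{Comparison with curvelets}\label{sect:curv}

Passing through curvelets is a familiar way of transferring sparsity between parabolic systems \cite{GrKu}. Here the two systems may have very different geometry, and we need the precise cost of the transfer.

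\begin{lemma}\label{lem:atom}
Let $\gamma(x)=|\det A|^{1/2}u(A^T(x-x_0))$, where $A$ is invertible and $|u(z)|\preceq(1+|z|)^{-K}$ for all $K$. Fix $0<r\le1/4$ with $Q'=Q+rB\subset\Orb$.
\begin{enumerate}
\item[(a)] $|\W\gamma(x,h)|\preceq J(A^{-1}g)^{-1/2}$. If $t\ge1$ and $x-x_0\notin t(A^{-T}B+g^{-T}B)$, the bound improves by a factor $t^{-K}$.
\item[(b)] If ${\rm supp}(\widehat\gamma)\subset P$, then
\[
I_p(\gamma,g)\preceq J(A^{-1}g)^\theta\,\frac{|gQ'\cap(P+rAB)|}{|\det A|}~.
\]
\end{enumerate}
The constants are independent of $A$.
\end{lemma}
\begin{proof}
Let $Z=A^{-1}g$ have singular values $s_i$, and let $w=A^T(x-x_0)$. In orthonormal coordinates that diagonalize $ZZ^T$, we bound $u$ and $\psi(Z^T\cdot)$ by products of functions of one variable, and obtain
\begin{align*}
|\W\gamma(x,h)|&\le|\det Z|^{1/2}\int|u(z)|\,|\psi(Z^T(z-w))|\,dz\\
&\preceq\prod_is_i^{1/2}\min(1,s_i^{-1})\big(1+\min(1,s_i)|w_i|\big)^{-K}~.
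\end{align*}
This proves (a). Integration against $|\det g|\,dx=|\det Z|\,dw$ gives
\[
I_p(\gamma,g)\preceq J(Z)^{-p/2}\prod_i\max(1,s_i)=J(Z)^\theta\prod_i\min(1,s_i)~.
\]
The left-hand side vanishes unless there is some $\xi\in gQ\cap P$. In that case $gQ'\cap(P+rAB)$ contains $\xi+r(gB\cap AB)$, which has measure $\asymp|\det A|\prod_i\min(1,s_i)$.
\end{proof}

For $R\ge2$ and a unit vector $\omega$, let $A=A_{R,\omega}$ act as multiplication by $R$ on $\R\omega$ and by $\sqrt R$ on $\omega^\perp$. Thus $\det A=R^{(d+1)/2}$. Put
\[
P_A=\left\{\xi:R/2\le|\xi|\le2R,~\big|\xi/|\xi|-\omega\big|\le2R^{-1/2}\right\}~,\qquad P_A^*=P_A+rAB~.
\]
The set $P_A^*$ lies in the annulus $\mathcal A_R=\{R/4\le|\xi|\le3R\}$. The cost of the transfer will be measured by
\[
M_R(g)=R^{-1/2}J(R^{-1/2}g)\qquad(R\ge1)~.
\]
By (\ref{eqn:ray}) and submultiplicativity,
\begin{equation}\label{eqn:M}
M_R(R^X)=R^{\sigma+o(1)}~,\qquad M_R(g_\xi)\preceq R^{\sigma+\eps}J(g_{\xi/|\xi|})\quad(\xi\in\mathcal A_R\cap\Orb)~.
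\end{equation}

\begin{lemma}\label{lem:compare}
Let $A=A_{R,\omega}$ and $\tilde g=R^{-1/2}g$. Then $M_R(g)\le J(A^{-1}g)$. If $gQ'$ meets $P_A^*$, then $J(A^{-1}g)\asymp M_R(g)$, and
\begin{equation}\label{eqn:radial}
\sqrt R\,\omega\in C(B+\tilde gB)~.
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde A=R^{-1/2}A$. The first claim follows from $J(\tilde A)=\sqrt R$. A point of $P_A^*$ has the form $t\omega+O(\sqrt R)$ with $t\asymp R$, which gives (\ref{eqn:radial}). Consequently $|\tilde Az|\preceq|z|+|\tilde g^Tz|$ for all $z$, that is, $\tilde A^2\le C(I+\tilde g\tilde g^T)$. By (\ref{eqn:J}),
\[
J(A^{-1}g)\asymp\frac{\det(\tilde A^2+\tilde g\tilde g^T)}{\sqrt R\,|\det\tilde g|}\preceq M_R(g)~.\qedhere
\]
\end{proof}

We use the standard curvelet construction \cite{Sm,CaDo}. Let $R=2,4,8,\dots$, and for each $R$ let $\omega$ run through a maximal $R^{-1/2}$-separated subset of $S^{d-1}$. Choose a smooth partition $\varphi^2+\sum_A\varphi_A^2=1$ with $\varphi$ supported in $2B$, $\varphi_A$ supported in $P_A$, and $\varphi_A(A\,\cdot)$ bounded in $C_c^\infty(5B)$. For $\mu=(A,k)$ with $k\in\mathbb Z^d$, put
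\[
\widehat\gamma_\mu(\xi)=(10^d\det A)^{-1/2}\varphi_A(\xi)e^{-2\pi i\langle x_\mu,\xi\rangle}~,\qquad x_\mu=A^{-1}k/10~.
\]
Then $\sum_k|\langle f,\gamma_{(A,k)}\rangle|^2=\int|\widehat f|^2\varphi_A^2$. If $\Lambda_R$ denotes the set of indices of scale $R$, we have in ${\rm L}^2$
\[
f=f^\flat+\sum_Rf_R~,\qquad\widehat{f^\flat}=\varphi^2\widehat f~,\qquad f_R=\sum_{\mu\in\Lambda_R}\langle f,\gamma_\mu\rangle\gamma_\mu~.
\]
The two preceding lemmas show that curvelets, and their rotated copies, satisfy
\begin{equation}\label{eqn:transfer}
I_p(\gamma_\mu,g)\preceq M_R(g)^\theta\,R^{-(d+1)/2}\,|gQ'\cap P_A^*|~.
\end{equation}
If $f$ is a cartoon, $f^\flat$ is a Schwartz function. Lemma \ref{lem:atom}(b) with $A=I$ and (\ref{eqn:fubini}) give, uniformly in $\rho\in{\rm SO}(d)$,
\begin{equation}\label{eqn:low}
\|\W(f^\flat\circ\rho)\|_p^p\preceq\int_{3B}J(g_\xi)^\theta d\xi~.
\end{equation}

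The next lemma is a scale-by-scale version of the estimates in \cite{CaDo,GuLa2}. We include a proof that works in all dimensions.

\begin{lemma}\label{lem:cartoon}
If $f$ is a cartoon and $\kappa\ge(d-1)/2$, then
\[
\sum_{\mu\in\Lambda_R}|\langle f,\gamma_\mu\rangle|^p\preceq R^{(d+1)\theta/2-1+\eps}~.
\]
\end{lemma}
\begin{proof}
The sum is finite for each $R$, so we may take $R$ large. Let $S=\partial D$, with outer normal $\nu$, and let $\delta(x)={\rm dist}(x,S)$. Choose $\widehat\Phi\in C_c^\infty(\R^d\setminus\{0\})$ equal to one for $1/2\le|\xi|\le2$. Then $u=f*R^d\Phi(R\,\cdot)$ has the same coefficients of scale $R$ as $f$. On the ball of radius $\delta(x)$ about $x$, the function $f$ equals $f_0$ or $f_0+f_1$. Hence
\begin{equation}\label{eqn:u}
|u(x)|\preceq R^{-2}(1+|x|)^{-K}+(1+R\delta(x))^{-K}~.
\end{equation}

Let $y\in S$, let $e\perp\nu(y)$ be a unit vector, and put $\nu_e=\langle e,\nu\rangle$. Then $\partial_ef$ is the sum of a bounded function and $-f_1\nu_e\,dS$. Differentiate again, split $e$ into its normal and tangential parts, and integrate by parts on $S$. This shows that $\partial_e^2f$ is the sum of a bounded function, a bounded function times $dS$, and the distribution $\phi\mapsto\int_Sf_1\nu_e^2\,\partial_\nu\phi\,dS$. If $|x-y|\le3R^{-1/2}$ and $z\in S$, then $|\nu_e(z)|\preceq R^{-1/2}(1+R|x-z|)$. For such $x$ we conclude
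\begin{equation}\label{eqn:tangential}
|\partial_e^ju(x)|\preceq R^{j/2}\big(R^{-1/2}+(1+R\delta(x))^{-1}\big)\qquad(j=0,1,2)~.
\end{equation}

Now let $y$ run through a maximal $R^{-1/2}$-separated subset of $S$. Choose smooth $\chi_y\ge0$ supported in $y+3R^{-1/2}B$, with $|\partial^\alpha\chi_y|\preceq R^{|\alpha|/2}$ and $\sum_y\chi_y=1$ where $\delta\le R^{-1/2}$. Choose $\beta\in C_c^\infty(\R)$ equal to one on $[-1,1]$. For small $\eps$, put
\[
u_y(x)=\chi_y(x)\,\beta\big(R^{1-\eps}\langle x-y,\nu(y)\rangle\big)\,u(x)~.
\]
The middle factor is constant in directions perpendicular to $\nu(y)$. If $\Pi_y$ is the orthogonal projection onto $\nu(y)^\perp$, (\ref{eqn:tangential}) therefore gives
\begin{equation}\label{eqn:energy}
\int\big(1+R^{-2}|\Pi_y\xi|^4\big)|\widehat u_y(\xi)|^2d\xi\preceq R^{-(d+1)/2}~.
\end{equation}

Call $\mu$ {\em close} to $y$ if $x_\mu\in{\rm supp}(u_y)+R^\eps A^{-1}B$. By rapid decay, the pairs that are not close contribute $O(R^{-K})$ in total. Each $\mu$ is close to $O(R^{d\eps})$ points $y$.

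Fix $y$. For dyadic $T\ge1$, consider the $O(T^{d-1})$ directions $\omega$ with $T\le1+\sqrt R|\Pi_y\omega|<2T$. The support of $u_y$ has width $\preceq TR^{\eps-1}$ in each of them. So they account for $O(T^dR^{d\eps})$ indices close to $y$. By (\ref{eqn:energy}), the corresponding coefficients of $u_y$ have squared $\ell^2$-norm $\preceq T^{-4}R^{-(d+1)/2}$. H\"older's inequality bounds the sum of their $p$th powers by a multiple of $R^{d\eps}T^{d\theta-2p}R^{-(d+1)p/4}$. Here $d\theta\le2p$, since $4\kappa\ge d$. Summing over $O(\log R)$ values of $T$ and $O(R^{(d-1)/2})$ points $y$, we find that $\sum_yu_y$ contributes
\[
\preceq R^{(d-1)/2-(d+1)p/4+C\eps}=R^{(d+1)\theta/2-1+C\eps}~.
\]

The remainder $u-\sum_yu_y$ vanishes where $\delta\le R^{\eps-1}/2$. By (\ref{eqn:u}), it is $\preceq R^{-2}(1+|x|)^{-K}$. Its coefficients with $|x_\mu|>R^\eps$ are negligible, and the other $O(R^{d+d\eps})$ coefficients contribute $\preceq R^{d\theta-2p+d\eps}$. This is within the claimed bound, because $6\kappa\ge d+1$.
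\end{proof}

\section{Coefficient decay for cartoons in general position}\label{sect:generic}

We can now prove the central result. Averaging over rotations removes the influence of flat parts of the boundary, as it does for the Fourier transform in \cite{BrHoIo}.

\begin{theorem}\label{thm:generic}
Let $H$ be an admissible dilation group and $f=f_0+f_1\one_D$ a cartoon.
\begin{enumerate}
\item[(a)] $\kappa(f\circ\rho)\le\kappa(H)$ for almost every $\rho\in{\rm SO}(d)$.
\item[(b)] If $D\ne\emptyset$, $f_1$ has no zeros on $\partial D$, and $\int f\ne0$, then $\kappa(f)\ge\kappa(H)$.
\end{enumerate}
In particular, if $D\neq\emptyset$, then $\kappa(\one_{\rho D})=\kappa(H)$ for almost every $\rho$.
\end{theorem}

\begin{proof}[Proof of (a)]
Let $\kappa>\kappa(H)$, so that $\int_{S^{d-1}}J(g_\omega)^\theta d\omega<\infty$. For $t\le3$, (\ref{eqn:ray}) gives $J(g_{t\omega})\preceq J(g_\omega)t^{-\sum|\lambda_i|-\eps}$. Since $\sum|\lambda_i|\le\kappa_0(H)+1<1/\theta$, the integral in (\ref{eqn:low}) is finite.

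Fix $R$ and $g$, and let $v(g)=R^{-d}|gQ'\cap\mathcal A_R|$. We claim that every $u=\sum_{\mu\in\Lambda_R}c_\mu\gamma_\mu$ satisfies
\begin{equation}\label{eqn:average}
\int_{{\rm SO}(d)}I_q(u\circ\rho,g)\,d\rho\preceq M_R(g)^{1-q/2}\,v(g)\sum_\mu|c_\mu|^q\qquad(0<q\le2)~.
\end{equation}
For $q\le1$, this follows from (\ref{eqn:transfer}) and the $q$-triangle inequality, since a point of $\mathcal A_R$ lies in a randomly rotated $P_A^*$ with probability $O(R^{-(d-1)/2})$. For $q=2$, the left-hand side is
\[
\preceq\|u\|_2^2\sup_{R/2\le t\le2R}\big|\{\omega\in S^{d-1}:t\omega\in gQ\}\big|~.
\]
The supremum is $\preceq v(g)$, because $[1,1+c]\cdot Q\subset Q'$ for some small $c>0$. The Riesz--Thorin theorem gives the range $1<q<2$.

Take $q=p$ and integrate over $g$. By (\ref{eqn:fubini}) and (\ref{eqn:M}),
\[
\int_\Gamma M_R(g)^\theta v(g)\,dg\preceq R^{-d}\int_{\mathcal A_R}M_R(g_\xi)^\theta d\xi\preceq R^{\sigma\theta+\eps}~.
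\]
Lemma \ref{lem:cartoon} now yields
\[
\int_{{\rm SO}(d)}\|\W(f_R\circ\rho)\|_p^p\,d\rho\preceq R^{(\kappa_0(H)+1)\theta-1+\eps}~.
\]
The exponent is negative for small $\eps$. Summing over $R$ shows that $\W(f\circ\rho)$ belongs to ${\rm L}^p({\rm SO}(d)\times G)$. Let $\kappa$ decrease to $\kappa(H)$ along a sequence.
\end{proof}

\begin{proof}[Proof of (b)]
Assume that $\W f\in{\rm L}^p(G)$. Lemma \ref{lem:atom}(a) applies to $f$ itself, with $A=I$. Hence $I_p(f,g)\succeq J(g)^\theta I_2(f,g)$, and (\ref{eqn:fubini}) gives $\int|\widehat f(\xi)|^2J(g_\xi)^\theta d\xi<\infty$. Since $\widehat f(0)\ne0$, integration over a small annulus shows that $\kappa\ge\kappa_1(H)$. To prove $\kappa\ge\kappa_0=\kappa_0(H)$, we test $f$ against a sum of curvelets tangent to $S=\partial D$.

{\em The test function.} The second fundamental form of $S$ is definite at a point farthest from the origin. Near this point the Gauss map $\nu$ is open. Since $\Orb$ is a dense cone, there is $y_0\in S$ with $\nu(y_0)\in\Orb$ such that, for $y,y'\in S$ near $y_0$,
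\begin{equation}\label{eqn:monotone}
\langle y-y',\nu(y)-\nu(y')\rangle\succeq|y-y'|^2~.
\end{equation}
Choose orthogonal matrices $U_y$, continuous in $y$, with $U_ye_1=\nu(y)$, and let $A_0=A_{R,e_1}$. As $y\to y_0$ and $R\to\infty$,
\[
f(y+U_yA_0^{-1}z)\to f_0(y_0)+f_1(y_0)\one_{\{z_1<-q(z')\}}
\]
boundedly and almost everywhere, where $q$ is a positive definite quadratic form. For $\zeta_1\ne0$, the Fourier transform of the limit at $\zeta=(\zeta_1,\zeta')$ is a nonzero multiple of a Fresnel integral, and does not vanish. So the limit has nonzero scalar product with a Schwartz function $u$ whose spectrum lies in $\{1\le\zeta_1\le3/2,\,|\zeta'|\le1\}$. Put
\[
\gamma_y(x)=R^{(d+1)/4}u(A_0U_y^T(x-y))~.
\]
For large $R$ and all $y$ in a small fixed neighborhood of $y_0$ in $S$, we have $|\langle f,\gamma_y\rangle|\succeq R^{-(d+1)/4}$. Moreover, $\widehat\gamma_y$ is supported in $P_y:=P_{A_{R,\nu(y)}}$, and $R^{-1}P_y$ lies in a fixed compact subset of $\Orb$.

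Let $Y$ be a maximal $R^{-1/2}$-separated subset of this neighborhood, and let
\[
w=R^{-(d-1)/4}\sum_{y\in Y}\epsilon_y\gamma_y~,
\]
with unimodular $\epsilon_y$ chosen so that $\langle f,w\rangle\succeq R^{-1/2}$. By (\ref{eqn:monotone}) the sets $P_y$ have bounded overlap, so $\|w\|_2\preceq1$. The function $\W w$ vanishes unless $g$ lies in the set $E$ of those $g$ for which $gQ$ meets some $P_y$. By (\ref{eqn:ray}),
\begin{equation}\label{eqn:E}
E\subset C_0\,R^X\,C(Q)~,\qquad C_0\subset\Gamma\mbox{ a fixed compact set.}
\end{equation}

{\em A uniform bound for $\W w$.} We claim that
\begin{equation}\label{eqn:sup}
\|\W w\|_\infty\preceq R^{-\kappa_0/2+\eps}~.
\end{equation}
Fix $x$ and $g\in E$, and let $\tilde g=R^{-1/2}g$. By (\ref{eqn:M}) and (\ref{eqn:E}), $M_R(g)\succeq R^{\sigma-\eps}$. For $t\ge1$, let $Y_t$ consist of those $y\in Y$ for which $gQ$ meets $P_y$ and $\sqrt R(x-y)\in t(B+\tilde g^{-T}B)$. It suffices to show that $|Y_t|\preceq t^{d-1}$. Indeed, Lemmas \ref{lem:atom}(a) and \ref{lem:compare} then give $\sum_y|\W\gamma_y(x,h)|\preceq M_R(g)^{-1/2}$ by summation over dyadic $t$.

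Let $\Pi$ be the spectral projection of $\tilde g\tilde g^T$ for the interval $[1,\infty)$. Both $\Pi\tilde g^{-T}$ and $(I-\Pi)\tilde g$ have norm at most one. For $y,y'\in Y_t$, put
\[
a=\sqrt R(y-y')~,\qquad b=\sqrt R(\nu(y)-\nu(y'))~.
\]
Then $|b|\preceq|a|$ and $|\Pi a|\preceq t$, and (\ref{eqn:radial}) gives $|(I-\Pi)b|\preceq1$. By (\ref{eqn:monotone}),
\[
|a|^2\preceq\langle a,b\rangle=\langle\Pi a,b\rangle+\langle a,(I-\Pi)b\rangle\preceq t|a|~.
\]
Thus $Y_t$ has diameter $\preceq tR^{-1/2}$, and (\ref{eqn:sup}) follows.

{\em Conclusion.} By Lemma \ref{lem:window}, we may assume from the outset that $Q$ is as close to $\xi_0$ as we wish. As $Q$ shrinks to $\xi_0$, the set $C(Q)$ shrinks to $\Gamma_0$, and $C(Q)Q$ shrinks to $\xi_0$. So we may assume that the $V_1$-component of $\eta\in C(Q)Q$ is bounded away from zero. Then $|R^X\eta|\succeq R^{1-\eps}$, and (\ref{eqn:E}) shows that $|\xi|\succeq R^{1-\eps}$ on $gQ$, for all $g\in E$.

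A cartoon satisfies $\|f(\cdot+x)-f\|_2^2\preceq|x|$, and therefore $\int_{|\xi|\ge T}|\widehat f|^2\preceq T^{-1}$. Hence the restriction $F$ of $\W f$ to $\{g\in E\}$ has $\|F\|_2\preceq R^{-1/2+\eps}$. Choose $\max(1,p)<p_1<2$, and define $s\in(0,1)$ by $1/p_1-1/2=s(1/p-1/2)=s/(2\kappa)$. By (\ref{eqn:sup}) and H\"older's inequality,
\[
R^{-1/2}\preceq|\langle F,\W w\rangle|\le\|F\|_p^s\,\|F\|_2^{1-s}\,\|\W w\|_{p_1'}\preceq R^{-(1-s)/2-s\kappa_0/(2\kappa)+\eps}~.
\]
Letting $R\to\infty$ gives $\kappa\ge\kappa_0$.
\end{proof}

We next determine the groups for which $\kappa(H)$ is minimal. For a real $(d-1)\times(d-1)$-matrix $Y$ whose eigenvalues all have real part $1/2$, let
\[
\Gamma_Y=\left\{\begin{pmatrix}t&0\\v&t^Y\end{pmatrix}:t>0,~v\in\R^{d-1}\right\}~.
\]
We call $\pm\Gamma_Y^T$ a {\bf parabolic shearlet group}. The usual one, as in \cite{DaKuStTe}, has $Y=\frac12I$. Other choices of $Y$ change $t^Y$ only by bounded and logarithmic factors.

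\begin{theorem}\label{thm:unique}
Every admissible dilation group has $\kappa(H)\ge(d-1)/2$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa(H)=(d-1)/2$.
\item[(b)] $\kappa(\one_D)\le(d-1)/2$ for at least one nonempty bounded $C^2$ domain $D$.
\item[(c)] $\lambda_2=\dots=\lambda_d=1/2$.
\item[(d)] A conjugate of $H^T$ contains some $\Gamma_Y$ as a cocompact subgroup.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequality holds by definition, and (a) $\Rightarrow$ (b) $\Rightarrow$ (c) follows from Theorem \ref{thm:generic}.

Assume (c). After conjugation, $\xi_0=e_1$, $V_{1/2}=e_1^\perp$ and $X={\rm diag}(1,Y)$. By Lemma \ref{lem:grading}, $\mathfrak g=\mathfrak g_{-1/2}\oplus\mathfrak g_0$, and $\mathfrak g_{-1/2}$ consists of all matrices that annihilate $e_1^\perp$ and map $e_1$ into $e_1^\perp$. Hence $\Gamma_Y\subset\Gamma$. The hyperplane $e_1^\perp$ is $\mathfrak g$-invariant, so it does not meet $\Orb$. Each of the two open half-spaces is a $\Gamma_Y$-orbit, so it lies in $\Orb$. Thus $\Gamma=\Gamma_Y(\Gamma_0\cup g_{-e_1}\Gamma_0)$, which proves (d).

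Assume (d), with $\Gamma_Y\subset\Gamma$. Again both half-spaces lie in $\Orb$, and we may take $\xi_0=e_1$ and $X={\rm diag}(1,Y)$. So $\kappa_0(H)=(d-1)/2$. For a unit vector $\omega$ with $\omega_1>0$, choose $g_\omega\in\Gamma_Y$. Its entries are bounded and its determinant is $\omega_1^{(d+1)/2}$. Since $g_{-\omega}\in g_\omega g_{-e_1}\Gamma_0$, we obtain $J(g_\omega)\asymp|\omega_1|^{-(d+1)/2}$ whenever $\omega_1\neq0$. Hence $\kappa_1(H)=(d-1)/2$.
\end{proof}

\section{Directional bias and worst-case decay}\label{sect:worst}

The exceptional rotations in Theorem \ref{thm:generic} cannot be dispensed with. A principal exponent below one forces the group to contain shears, and large shears resolve certain cylindrical edges badly.

\begin{definition}
We call $H$ {\bf separated} if $\lambda_i+\lambda_j<2$ for all $i,j$ with $\lambda_i<1$.
\end{definition}

This holds, for instance, if no principal exponent exceeds one. Let $L=\bigoplus_{s<1}V_s$ and $m=\dim L<d$.

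\begin{lemma}\label{lem:slab}
Let $H$ be separated. There is a ball $B_0$ about $\xi_0$ with the following property. Let $R\ge1$, $\Omega_R=\sqrt R(B_0+L)$ and $u\in{\rm L}^2(\R^d)$. Let $Y\subset L^\perp$ be finite and $R^{-1/2}$-separated, and let $\epsilon_y$ be independent uniform signs. Then
\[
\mathbb E\Big\|\W\sum_{y\in Y}\epsilon_yu(\cdot-y)\Big\|_p^p\succeq|Y|\,R^{-\theta\,\tr(X)/2-\eps}\int_{\Omega_R}|\widehat u(\xi)|^pd\xi~,
\]
with a constant independent of $u$ and $Y$.
\end{lemma}
\begin{proof}
The Lie algebra $\mathfrak n=\bigoplus_{s<0}\mathfrak g_s$ consists of nilpotent matrices. By Lemma \ref{lem:grading}, $\mathfrak n\xi_0=L$, and the occurring $s$ are the numbers $\lambda_i-1<0$. Since $H$ is separated, $\mathfrak n\R^d\subset L$. Thus $N=\exp\mathfrak n$ acts trivially on $\R^d/L$, and $N^T$ fixes $L^\perp$ pointwise.

For $\eta$ in a small compact ball $B_0\subset\Orb$ about $\xi_0$ we have $\mathfrak n\eta=L$, so $N\eta$ is open in $\eta+L$. Orbits of connected unipotent matrix groups are closed \cite[Theorem 3.1.4]{CoGr}. Hence $N\eta=\eta+L$. Shrinking $B_0$, we may also assume that $g_\eta$ is close to the identity for $\eta\in B_0$.

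Suppose now that $gQ$ meets $\Omega_R$. Then $g=n\,g_\eta R^{X/2}k$ with $n\in N$, $\eta\in B_0$ and $k\in C(Q)$. In particular, $|\det g|\asymp R^{\tr(X)/2}$. The space $L^\perp$ is the spectral subspace of $X^T$ for the eigenvalues with real part at least one. For $x\in L^\perp$, the corresponding spectral component of $g_\eta^Tn^Tx=g_\eta^Tx$ has length at least $|x|/2$. Therefore
\[
|g^Tx|\succeq R^{1/2-\eps}|x|\qquad(x\in L^\perp)~,
\]
and the points $g^Ty$, $y\in Y$, have mutual distance $\succeq R^{-\eps}$.

Let $F_g$ be the function (\ref{eqn:slice}) associated to $u$. Translating $u$ by $y$ translates $F_g$ by $g^Ty$. Since $F_g$ has spectrum in $Q$, we have $|F_g|^2\preceq|F_g|^2*(1+|\cdot|)^{-d-1}$. So the function $\Sigma=\sum_y|F_g(\cdot-g^Ty)|^2$ satisfies
\[
\|\Sigma\|_\infty\preceq R^{d\eps}\|F_g\|_2^2~,\qquad\int\Sigma=|Y|\,\|F_g\|_2^2~.
\]
The inequalities of Khintchine and H\"older give
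\begin{align*}
\mathbb E\,I_p\Big(\sum_y\epsilon_yu(\cdot-y),g\Big)&\succeq\int\Sigma^{p/2}\succeq|Y|\,R^{-d\eps}I_2(u,g)^{p/2}\\
&\ge|Y|\,R^{-d\eps}|gQ|^{-\theta}\int_{\Omega_R}|\widehat u(\xi)|^p|\widehat\psi(g^{-1}\xi)|^pd\xi~.
\end{align*}
Integrate over $g$, using (\ref{eqn:fubini}).
\end{proof}

The next proof perturbs an edge by many small bumps, as in Donoho's hypercube constructions \cite{Do}.

\begin{lemma}\label{lem:cylinder}
If $H$ is separated and $m\ge1$, then
\[
\kappa^*(H)\ge\max\big(m,~d-\tfrac12\tr(X)\big)~.
\]
\end{lemma}
\begin{proof}
Write $x=(x',x'')\in L\times L^\perp$, and likewise for $\xi$. Let $D_0$ be a bounded smooth domain that coincides with the cylinder $\{|x'|<1\}$ in the region $|x''|\le2$. Choose $0\le\beta\in C_c^\infty(L^\perp)$, supported in $|x''|<1/2$, such that $\widehat\beta$ has no zeros on the orthogonal projection of $B_0$ to $L^\perp$. Any nonzero $\beta\ge0$ with sufficiently small support will do.

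Apply Lemma \ref{lem:slab} with $R=1$ and $Y=\{0\}$ to the cartoon $u=\beta(x'')\one_{\{|x'|<1\}}$. If $\W u\in{\rm L}^p(G)$, the Fourier transform of the unit ball of $L$ is in ${\rm L}^p(L)$. By the asymptotics of Bessel functions, this means $p(m+1)/2>m$, or $\kappa>m$.

For the second bound, let $\ell$ be a large integer and $R=4^\ell$. Let $u_\ell$ be the indicator of
\[
\big\{x:1<|x'|<1+(\ell R)^{-1}\beta(\sqrt R\,x'')\big\}~.
\]
Let $\tau$ be the surface measure of the unit sphere of $L$. Both $\widehat\tau$ and its gradient are $O(|\xi'|^{-(m-1)/2})$. For $R\le|\xi'|\le2R$, polar coordinates in $L$ therefore give
\[
\widehat u_\ell(\xi)=\ell^{-1}R^{-1-(d-m)/2}\Big(\widehat\beta(\xi''/\sqrt R)\,\widehat\tau(\xi')+O\big(\ell^{-1}R^{-(m-1)/2}\big)\Big)~.
\]
On a fixed proportion of this shell, $|\widehat\tau|\succeq R^{-(m-1)/2}$. Hence $|\widehat u_\ell|\succeq\ell^{-1}R^{-(d+1)/2}$ on a subset of $\Omega_R$ of measure $\succeq R^{m+(d-m)/2}$.

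Choose disjoint balls of radii $c\ell^{-2}$ in the unit ball of $L^\perp$. In the concentric half of the $\ell$th ball, choose an $R^{-1/2}$-separated set $Y_\ell$ with $|Y_\ell|\succeq R^{(d-m)/2-\eps}$. Lemma \ref{lem:slab} gives
\begin{equation}\label{eqn:blowup}
\mathbb E\Big\|\W\sum_{y\in Y_\ell}\epsilon_yu_\ell(\cdot-y)\Big\|_p^p\succeq R^{\theta(d+1-\tr(X)/2)-1-\eps}~.
\end{equation}
Fix $0<\kappa<d-\frac12\tr(X)$. Then the left-hand side tends to infinity with $\ell$.

For a family $s=(s_{\ell,y})$ of zeros and ones, with $\ell\ge\ell_0$ and $y\in Y_\ell$, put
\[
f_s=\one_{D_0}+\sum_{\ell,y}s_{\ell,y}\,u_\ell(\cdot-y)~.
\]
The bumps are disjoint, and those of level $\ell$ change the radius of the cylinder by a function of $C^2$-norm $O(1/\ell)$. So $f_s$ is almost everywhere the indicator of a $C^2$ domain.

By Fatou's lemma, $s\mapsto\|\W f_s\|_p$ is lower semicontinuous in the product topology. If it were finite everywhere, Baire's theorem would make it bounded on a set defined by fixing finitely many coordinates. For large $\ell$, each signed sum in (\ref{eqn:blowup}) is a difference $f_s-f_{s'}$ with $s,s'$ in this set. This contradicts (\ref{eqn:blowup}). Hence $\kappa(f_s)\ge\kappa$ for some $s$.
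\end{proof}

\begin{theorem}\label{thm:worst}
Every admissible dilation group satisfies
\[
\kappa^*(H)\ge\min\Big(\frac{2d-1}3,\frac{d+1}2\Big)>\frac{d-1}2~.
\]
If $H$ is separated, then $\kappa^*(H)\ge(2d-1)/3$. If $\lambda_2,\dots,\lambda_d<1$, as for parabolic shearlet groups, then $\kappa^*(H)\ge d-1$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:generic}(b), $\kappa^*(H)\ge\kappa_0(H)$. If $H$ is not separated, there are distinct $i,j\ge2$ with $\lambda_i+\lambda_j\ge2$. Then $\sigma\ge1$, and $\kappa_0(H)\ge(d+1)/2$.

Let $H$ be separated. If $m=0$, then $\kappa_0(H)\ge d-1\ge(2d-1)/3$. If $m\ge1$, we combine $\kappa_0(H)\ge\tr(X)-1$ with Lemma \ref{lem:cylinder}:
\[
3\kappa^*(H)\ge\big(\tr(X)-1\big)+2\big(d-\tfrac12\tr(X)\big)=2d-1~.
\]
The last statement is the case $m=d-1$ of Lemma \ref{lem:cylinder}.
\end{proof}

\section{Examples and optimal dilation groups}\label{sect:ex}

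Upper bounds for $\kappa^*(H)$ will come from the following criterion.

\begin{lemma}\label{lem:criterion}
Let $\alpha\ge0$ with $(d-1)/2+\alpha\ge1$. Assume that for each $0<s<1/2$,
\[
R^{-d/2}\int_{\mathcal C\cap3RB}M_R(g_\xi)^sd\xi\preceq R^{\alpha s}
\]
holds for all $R\ge1$ and all axis-parallel cubes $\mathcal C$ of side $\sqrt R$. Then $\kappa^*(H)\le(d-1)/2+\alpha$.
\end{lemma}
\begin{proof}
Let $f$ be a cartoon and $\kappa>(d-1)/2+\alpha$. Then $p>1$ and $\theta<1/2$. The case $R=1$ shows that the integral in (\ref{eqn:low}) is finite. Since $P_A^*$ is covered by $O(\sqrt R)$ cubes, (\ref{eqn:fubini}) gives
\[
R^{-(d+1)/2}\int_\Gamma M_R(g)^s\,|gQ'\cap P_A^*|\,dg\preceq R^{\alpha s}~.
\]
Let $E=\{g:M_R(g)\le R^b\}$, with $b$ to be chosen. For $\theta<s<1/2$, (\ref{eqn:transfer}) implies
\[
\int_{\Gamma\setminus E}I_p(\gamma_\mu,g)\,dg\preceq R^{\alpha s-b(s-\theta)}~,\qquad\int_EI_1(\gamma_\mu,g)\,dg\preceq R^{\alpha s+b(1/2-s)}~.
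\]
As $f$ is integrable, $\sum_{\mu\in\Lambda_R}|\langle f,\gamma_\mu\rangle|\preceq R^d$. Use the first estimate with one fixed $s$, and choose $b$ so large that the triangle inequality gives $\int_{\Gamma\setminus E}I_p(f_R,g)\,dg\preceq R^{-1}$.

With $b$ fixed, take $s$ close to $1/2$ in the second estimate. It shows that the map $(c_\mu)\mapsto\one_E\,\W\sum c_\mu\gamma_\mu$ has norm $\preceq R^{\alpha/2+\eps}$ from $\ell^1$ to ${\rm L}^1(G)$. From $\ell^2$ to ${\rm L}^2(G)$, its norm is at most one. Interpolation and Lemma \ref{lem:cartoon} yield
\[
\int_EI_p(f_R,g)\,dg\preceq R^{(\alpha+(d+1)/2)\theta-1+\eps}~.
\]
The exponent is negative for small $\eps$, so we can sum over $R$.
\end{proof}

The hypothesis is easy to check when $M_R(g_\xi)$ is bounded by a sum of monomials. If $b\in\R^k$ is a block of coordinates of $\xi$ and $0\le\beta\le2k$, the mean of $|b|^{-\beta s}$ over $\mathcal C$ is $\preceq R^{-\beta s/2}$. Thus {\em in such negative powers, $|b|$ may be replaced by $\sqrt R$}, and this can be done simultaneously for disjoint blocks.

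\subsection{The similitude and shearlet groups}

For the similitude group, $X=I$ and $M_R(g_\xi)\preceq R^{(d-1)/2}(1+|\xi|^{-d})$ on $3RB$. Hence $\kappa(H)=\kappa^*(H)=d-1$, the classical value for isotropic wavelets.

For a standard shearlet group with arbitrary real exponents $\lambda_2,\dots,\lambda_d$, we have
\[
g_\omega=\begin{pmatrix}\omega_1&0\\\omega'&{\rm diag}(\omega_1^{\lambda_i})\end{pmatrix}\quad(\omega_1>0)~,\qquad J(g_\omega)\asymp|\omega_1|^{-1-\sum_{i\ge2}|\lambda_i|}~.
\]
So $\kappa_1(H)=\sum_{i\ge2}|\lambda_i|\le\kappa_0(H)$, and $\kappa(H)=\sum_{i\ge2}\max(\lambda_i,1-\lambda_i)$. For the planar groups $H_c$ of \cite{Fu} this is $\max(c,1-c)$, the quantity in Sch\"afer's lower bound for $\alpha$-curvelets.

For $H_{1/2}$, (\ref{eqn:J}) gives $M_R(g_\xi)\preceq R^{3/2}|\xi_1|^{-3/2}$ on $3RB$. Lemma \ref{lem:criterion} applies with $\alpha=3/4$, and matches Lemma \ref{lem:cylinder}. Therefore
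\[
\kappa(H_{1/2})=\frac12~,\qquad\kappa^*(H_{1/2})=\frac54~.
\]

The invariant $\kappa_1$ is not redundant. For the Toeplitz shearlet group in $\R^3$ with parameter $0<\delta\le1/4$, and $\omega_1>0$,
\[
g_\omega=\begin{pmatrix}\omega_1&0&0\\\omega_2&\omega_1^{1-\delta}&0\\\omega_3&\omega_2\omega_1^{-\delta}&\omega_1^{1-2\delta}\end{pmatrix}~,\qquad J(g_\omega)\asymp\omega_1^{3\delta-3}\big(1+|\omega_2|\omega_1^{-\delta}\big)^2~.
\]
Hence $\kappa(H)=\kappa_1(H)=2-\delta$, while the standard group with the same scaling has $\kappa(H)=2-3\delta$. Approximation of edges thus detects the shearing subgroup, which the Sobolev embeddings studied in \cite{FuKo1} do not.

\subsection{An optimal group in dimension three}

Let
\begin{equation}\label{eqn:group3}
H^T=\left\{\begin{pmatrix}a&0&0\\v&|a|^{-1/3}|b|&0\\0&0&b\end{pmatrix}:a,b\ne0,~v\in\R\right\}~.
\end{equation}
The displayed matrix maps $\xi_0=(1,0,1)^T$ to $\xi=(a,v,b)^T$. So $H$ is admissible, and $X={\rm diag}(1,2/3,1)$. Let $|\xi|\le3R$, and write $a,b$ for $|a|,|b|$. Applying (\ref{eqn:J}) to the two diagonal blocks gives
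\begin{align*}
M_R(g_\xi)&\preceq\Big(\frac bR+\frac1b\Big)\Big(\frac{R^2}{a^{2/3}b}+\frac b{a^{4/3}}+\frac{a^{2/3}b}R\Big)\\
&\preceq R^{2/3}+Ra^{-2/3}+Ra^{-4/3}+R^2a^{-2/3}b^{-2}~.
\end{align*}
For $a=b=\sqrt R$, each term is at most $R^{2/3}$. Lemma \ref{lem:criterion} with $\alpha=2/3$ gives $\kappa^*(H)\le5/3$.

\subsection{Higher dimensions}

Let $d=3k+2$ with $k\ge1$, and put $m=2k+1$. Let $H^T$ consist of the matrices
\[
\begin{pmatrix}a&0&0\\v&\chi I_m&0\\0&0&bU\end{pmatrix}~,\qquad\chi=(|a|b^k)^{1/m}~,
\]
with $a\ne0$, $v\in\R^m$, $b>0$ and $U\in{\rm O}(k)$. This group is admissible, with $\xi_0=(1,0,e_1)$ and stabilizer ${\rm O}(k-1)$. Its principal exponents are $1$ and $(k+1)/m$, so it is separated.

Let $|\xi|\le3R$. The upper left block of $R^{-1/2}g_\xi$, of size $m+1$, has determinant of modulus $a^2b^kR^{-k-1}$. All its minors are $\preceq\sqrt R\max(1,\chi^mR^{-m/2})$. By (\ref{eqn:J}),
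\begin{align*}
M_R(g_\xi)&\preceq R^{-1/2}\big(R^{k+2}a^{-2}b^{-k}+R^{1-k}b^k\big)\Big(\frac b{\sqrt R}+\frac{\sqrt R}b\Big)^k\\
&\preceq R^{(k+1)/2}\big(1+Ra^{-2}+R^{k+1}a^{-2}b^{-2k}\big)~.
\end{align*}
Lemma \ref{lem:criterion} with $\alpha=(k+1)/2$ gives $\kappa^*(H)\le2k+1=(2d-1)/3$. For $d=2$, the similitude group achieves the same bound.

Finally, adjoining an independent diagonal entry $c\ne0$ to a group multiplies $M_R(g_\xi)$ by a factor $\preceq\sqrt R(1+|c|^{-1})$ on $3RB$. This increases $d$ by one and $\alpha$ by $1/2$, so it increases the bound for $\kappa^*$ by one. Doing this at most twice, we obtain in every dimension a separated group with $\kappa^*(H)\le\lceil(2d-1)/3\rceil$. Since $(2d-1)/3\le(d+1)/2$ for $d\le5$, these examples and Theorem \ref{thm:worst} prove our last result.

\begin{theorem}\label{thm:minimax}
Let $\kappa_d^*$ be the infimum of $\kappa^*(H)$ over all admissible dilation groups in dimension $d$. Then
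\[
\kappa_2^*=1~,\qquad\kappa_3^*=\frac53~,\qquad\kappa_5^*=3~,
\]
and these infima are attained. For every $d\ge2$,
\[
\min\Big(\frac{2d-1}3,\frac{d+1}2\Big)\le\kappa_d^*\le\Big\lceil\frac{2d-1}3\Big\rceil~,
\]
and the infimum over separated groups lies between $(2d-1)/3$ and $\lceil(2d-1)/3\rceil$.
\end{theorem}

\begin{remark}\rm
We have not determined $\kappa_d^*$ for $d=4$ or $d\ge6$. In particular, we do not know whether, in high dimensions, groups that are not separated can have $\kappa^*(H)<(2d-1)/3$.
\end{remark}

\end{document}
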